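\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\op}{\operatorname}
\newcommand{\sem}{\underset{s}{\hookrightarrow}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof that normalized capacities agree\\ on monotone toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gutt, Hutchings and Ramos showed that a four-dimensional monotone toric domain has the same size for every normalized symplectic capacity. Cristofaro-Gardiner and Hind extended this to all dimensions. We give a shorter proof, valid in every dimension. The required embedding into a cylinder is obtained by taking a weighted minimum of the action coordinates as a new action, and a weighted average of the angles as its conjugate angle. Apart from Gromov nonsqueezing, the proof uses only calculus.
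\end{abstract}

\section{Introduction}

Give $\R^{2n}=\C^n$ the symplectic form $\omega=\sum_j dx_j\wedge dy_j$. By a {\em domain\/} we mean the closure of a nonempty open set. The notation $X\sem X'$ means that some smooth embedding of $X$ into $X'$ preserves $\omega$. The two model domains are
\[
B^{2n}(r)=\left\{z\in\C^n \;\big|\; \pi|z|^2\le r\right\},\qquad
Z^{2n}(R)=\left\{z\in\C^n \;\big|\; \pi|z_1|^2\le R\right\}.
\]
Gromov's nonsqueezing theorem \cite{Gromov} says that $B^{2n}(r)\sem Z^{2n}(R)$ forces $r\le R$.

A {\em normalized symplectic capacity\/} is a function $c$ with values in $[0,\infty]$, defined on a class of domains containing the convex ones, with the following properties:
\begin{description}
\item{(Monotonicity)} $X\sem X'$ implies $c(X)\le c(X')$.
\item{(Conformality)} $c(\lambda X)=\lambda^2c(X)$ for $\lambda>0$.
\item{(Normalization)} $c(B^{2n}(1))=c(Z^{2n}(1))=1$.
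\end{description}
By nonsqueezing, the {\em Gromov width\/} and the {\em cylindrical capacity\/}
\[
c_{\op{Gr}}(X)=\sup\left\{r \;\Big|\; B^{2n}(r)\sem X\right\},\qquad
c_Z(X)=\inf\left\{R \;\Big|\; X\sem Z^{2n}(R)\right\}
\]
are two examples. This is the only outside result on which our proofs depend.

The strong Viterbo conjecture predicted that a convex domain has the same size for every normalized capacity. Haim-Kislev and Ostrover \cite{HKO} disproved it. Its conclusion does hold for the following domains, which need not be convex.

A domain $\Omega\subset\R^n_{\ge0}$ determines the {\em toric domain\/}
\[
X_\Omega=\left\{z\in\C^n \;\big|\; (\pi|z_1|^2,\ldots,\pi|z_n|^2)\in\Omega\right\}.
\]
Put $\partial_+\Omega=\partial\Omega\cap\R^n_{>0}$.

\begin{definition}
\cite{GHR}
The toric domain $X_\Omega$ is {\em monotone\/} if it is compact, its boundary is smooth, and no outward normal vector to $\Omega$ along $\partial_+\Omega$ has a negative entry.
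\end{definition}

\begin{theorem}
\label{thm:main}
(proved in \S\ref{sec:L})
Let $X_\Omega\subset\R^{2n}$ be a monotone toric domain, and let
\begin{equation}
\label{eqn:r}
r=\inf\left\{a_1+\cdots+a_n \;\big|\; a\in\R^n_{>0}\setminus\Omega\right\}.
\end{equation}
Then $c(X_\Omega)=r$ for every normalized symplectic capacity $c$ defined for $X_\Omega$. In particular, $c_{\op{Gr}}(X_\Omega)=c_Z(X_\Omega)$.
\end{theorem}

The case $n=2$ is due to Gutt, Hutchings and Ramos \cite[Thm.~1.7]{GHR}, and the general case to Cristofaro-Gardiner and Hind \cite[Thm.~1.2]{CGH}. Theorem~\ref{thm:main} also contains \cite[Thm.~1.11]{GHR}, which equates $c_{\op{Gr}}(X_\Omega)$ with the first equivariant capacity in all dimensions, since that capacity is normalized. The purpose of this paper is to simplify the proof.

As in \cite{GHR,CGH}, we compare $\Omega$ with the {\em L-shaped domains\/}
\[
L(a)=\left\{\mu\in\R^n_{\ge0} \;\big|\; \mu_j\le a_j \text{ for at least one } j\right\},\qquad a\in\R^n_{>0}.
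\]
The difficulty then lies in the following statement, which is \cite[Thm.~1.3]{CGH}.

\begin{theorem}
\label{thm:L}
(proved in \S\ref{sec:L})
If $a\in\R^n_{>0}$ and $R>a_1+\cdots+a_n$, then $X_{L(a)}\sem Z^{2n}(R)$.
\end{theorem}

Here is the idea of our proof. Let $A=\sum_ja_j$ and $t_j=a_j/A$. Write $z_j=\sqrt{\rho_j/\pi}\,e^{2\pi i\theta_j}$ with $0<\theta_j<1$, where this is possible, and consider the functions
\begin{equation}
\label{eqn:idea}
\min_j\frac{\rho_j}{t_j}\qquad\text{and}\qquad \sum_jt_j\theta_j.
\end{equation}
They are canonically conjugate, because moving $\rho$ by $s(t_1,\ldots,t_n)$ increases the minimum by exactly $s$. On $X_{L(a)}$ they take values in $[0,A]\times(0,1)$, a rectangle of area $A$. So they should serve as the first two coordinates of an embedding into a cylinder of area $A$. Two things need repair: the angles are not defined everywhere, and the minimum is not smooth. Lemmas~\ref{lem:slit} and \ref{lem:min} make these repairs, each at an arbitrarily small cost.

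\begin{remark}
In \cite{GHR}, the four-dimensional embedding is deduced from formulas for ECH capacities and from Cristofaro-Gardiner's embedding theorem \cite{CG}, which rests on holomorphic curves.

The closest earlier work is \cite{CGH}, whose construction is already elementary. There one reduces each sphere $\partial B^{2n}(S)$ by the diagonal circle action. In the resulting projective space, a product of planar isotopies moves the complement of the cylinder into the complement of $X_{L(a)}$. This isotopy must be controlled at all intermediate times, cut off, chosen smoothly in $S$, and lifted back to $\C^n$. Our proof needs none of these steps: it uses one explicit map of the plane and one explicit change of variables. On the other hand, the map in \cite{CGH} is a circle-equivariant Hamiltonian diffeomorphism of $\C^n$, while ours is just an embedding of $\C^n$ into itself.
\end{remark}

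\begin{remark}
Several of the ingredients are standard. Lemma~\ref{lem:slit} is a version, for the whole plane, of the Traynor trick \cite{Traynor}; for discs see \cite[\S3.1]{Schlenk} and \cite[\S2]{LMT}. Our proof of it borrows the idea of removing a ray with an incomplete Hamiltonian flow from Tang \cite{Tang} and Karshon--Tang \cite{KT}. Toric domains are compared with Lagrangian products having a cube as one factor in \cite{RS}. Bounding the cylindrical capacity of a Lagrangian product with a conjugate pair of {\em linear\/} functions is a familiar device, see for example \cite{AKO}. The step that appears to be new is the use of the nonlinear pair \eqref{eqn:idea}.
\end{remark}

\subsection*{Organization of the paper}

In \S\ref{sec:toric} we place a monotone toric domain inside L-shaped ones. In \S\ref{sec:slit} we move the plane off a ray, so that the angle is defined everywhere. In \S\ref{sec:L} we smooth the minimum and prove Theorems~\ref{thm:L} and \ref{thm:main}.

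\section{Monotone toric domains}
\label{sec:toric}

The hypothesis of monotonicity enters only through the following variant of \cite[Lem.~3.2]{GHR}.

\begin{lemma}
\label{lem:monotone}
If $X_\Omega$ is monotone and $a\in\R^n_{>0}\setminus\Omega$, then $\Omega\subset L(a)$.
\end{lemma}

\begin{proof}
Suppose instead that some $\mu\in\Omega$ has $\mu_j>a_j$ for all $j$. The segment from $\mu$ to $a$ lies in $\R^n_{>0}$. Since $\Omega$ is closed and $a\notin\Omega$, the segment has a last point in $\Omega$, and this point belongs to $\partial_+\Omega$. The outward unit normal $v$ there has nonnegative entries, while $a-\mu$ has negative entries, so $v\cdot(a-\mu)<0$. Hence the segment continues into $\Omega$ beyond this point, a contradiction.
\end{proof}

\section{The slit plane}
\label{sec:slit}

\begin{lemma}
\label{lem:slit}
For every $\epsilon>0$ there is a symplectic embedding $\psi:\C\to\C\setminus[0,\infty)$ such that
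\[
\pi|\psi(z)|^2\le\pi|z|^2+\epsilon\qquad\text{for all } z\in\C.
\]
\end{lemma}

\begin{proof}
We use a flow which brings the real axis in from $+\infty$ in a short time, while $|z|^2$ grows at a bounded rate. For $\delta>0$, let $f(z)=(\delta^4+|z|^4)^{1/4}$. This is a smooth radial function with $f(z)>|z|$. The number
\[
T=\int_0^\infty\big(f(x)-x\big)\,dx=\delta^2\int_0^\infty\big((1+u^4)^{1/4}-u\big)\,du
\]
is finite, as the last integrand is $O(u^{-3})$. Choose $\delta$ so that $2\pi T\le\epsilon$.

Since $f(z)-z$ has positive real part, the principal logarithm defines a smooth function
\[
H(z)=\op{Im}\log\big(f(z)-z\big)
\]
on $\C$. Write $z=x+iy$ and consider the Hamiltonian flow $\dot x=\partial_yH$, $\dot y=-\partial_xH$. The operator $x\partial_y-y\partial_x$ annihilates $f$ and sends $z$ to $iz$. So along a trajectory,
\[
\frac12\frac{d}{dt}|z|^2=x\partial_yH-y\partial_xH=\op{Im}\frac{-iz}{f-z}=1-f\cdot\op{Re}\frac{1}{f-z}<1.
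\]
Thus every trajectory exists for all positive time. The time $T$ map $\psi:\C\to\C$ is therefore a symplectic embedding, and $\pi|\psi(z)|^2\le\pi|z|^2+2\pi T\le\pi|z|^2+\epsilon$.

It remains to check that $\psi$ misses $[0,\infty)$. On the real axis we have $H=0$, and the equations of the flow read
\[
\dot x=\op{Im}\frac{\partial_yf-i}{f-x}=\frac{-1}{f(x)-x},\qquad \dot y=0.
\]
So a trajectory that lies in $[0,\infty)$ at time $T$ is contained in the real axis and moves to the left. Separating variables gives
\[
T=\int_{x(T)}^{x(0)}\big(f(x)-x\big)\,dx<\int_0^\infty\big(f(x)-x\big)\,dx=T,
\]
which is impossible.
\end{proof}

\section{L-shaped domains}
\label{sec:L}

We now complete the smoothed pair \eqref{eqn:idea} to a system of symplectic coordinates.

\begin{lemma}
\label{lem:min}
For every $\epsilon>0$ there is a symplectomorphism $(p,q)\mapsto(P,Q)$ of $\big(\R^n\times\R^n,\sum_jdp_j\wedge dq_j\big)$ such that
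\begin{equation}
\label{eqn:min}
\min_jp_j\le P_1\le\min_jp_j+\epsilon,\qquad Q_1=q_1+\cdots+q_n.
\end{equation}
\end{lemma}

\begin{proof}
Choose $N>0$ with $\log n\le N\epsilon$, and define
\[
m(p)=-\frac1N\log\Big(\frac1n\sum_je^{-Np_j}\Big),\qquad
P(p)=\big(m(p),\,p_2-p_1,\,\ldots,\,p_n-p_1\big).
\]
The average inside the logarithm lies between $\frac1ne^{-N\min_jp_j}$ and $e^{-N\min_jp_j}$, which gives the bounds on $P_1$.

Let $\mathbf 1=(1,\ldots,1)$. We have $m(p+s\mathbf 1)=m(p)+s$ for all $s\in\R$. It follows that $p\mapsto P$ is a diffeomorphism of $\R^n$, with inverse
\[
p_1=P_1-m(0,P_2,\ldots,P_n),\qquad p_j=p_1+P_j\quad(j\ge2).
\]
Let $(p,q)\mapsto(P,Q)$ be its cotangent lift, that is, the symplectomorphism determined by
\[
\sum_jQ_j\,dP_j=\sum_jq_j\,dp_j.
\]
Evaluate both sides on $\mathbf 1$. Since $dP_1(\mathbf 1)=1$ and $dP_j(\mathbf 1)=0$ for $j\ge2$, we get $Q_1=\sum_jq_j$.
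\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Let $A=\sum_ja_j$ and $t_j=a_j/A$, so that $\sum_jt_j=1$. Choose $\epsilon>0$ with $A+\epsilon/t_j+\epsilon\le R$ for all $j$, and use it in Lemmas~\ref{lem:slit} and \ref{lem:min}. Polar coordinates give a diffeomorphism
\[
\kappa:(0,\infty)\times(0,1)\longrightarrow\C\setminus[0,\infty),\qquad
\kappa(\rho,\theta)=\sqrt{\rho/\pi}\,e^{2\pi i\theta},
\]
with $\kappa^*(dx\wedge dy)=d\rho\wedge d\theta$.

For $z\in\C^n$, write $\psi(z_j)=\kappa(\rho_j,\theta_j)$, and set
\[
p_j=\rho_j/t_j,\qquad q_j=t_j\theta_j.
\]
Then $z\mapsto(p,q)$ is a symplectic embedding of $\C^n$, on which $p_j>0$ and $0<q_j<t_j$. Follow it by the map $(p,q)\mapsto(P,Q)$ of Lemma~\ref{lem:min}. By \eqref{eqn:min} we have $P_1>0$ and $0<Q_1<1$, so $(P_1,Q_1)$ lies in the domain of $\kappa$. Hence
\[
\Phi(z)=\big(\kappa(P_1,Q_1),\,P_2+iQ_2,\,\ldots,\,P_n+iQ_n\big)
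\]
is a symplectic embedding $\C^n\to\C^n$.

If $z\in X_{L(a)}$, then $\pi|z_j|^2\le a_j$ for some $j$. For this $j$, Lemma~\ref{lem:slit} gives $\rho_j\le a_j+\epsilon$, and so
\[
\pi|\Phi_1(z)|^2=P_1\le p_j+\epsilon\le\frac{a_j+\epsilon}{t_j}+\epsilon=A+\frac{\epsilon}{t_j}+\epsilon\le R.
\]
Thus $\Phi(X_{L(a)})\subset Z^{2n}(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $r$ in \eqref{eqn:r} is finite because $\Omega$ is bounded. It is positive because $\Omega$ contains some $\mu\in\R^n_{>0}$, and then Lemma~\ref{lem:monotone} gives $r\ge\min_j\mu_j$.

Every point of $\R^n_{>0}$ with coordinate sum less than $r$ belongs to $\Omega$. As $\Omega$ is closed, it follows that $B^{2n}(r)\subset X_\Omega$. Given $R>r$, choose $a\in\R^n_{>0}\setminus\Omega$ with $\sum_ja_j<R$. By Lemma~\ref{lem:monotone} and Theorem~\ref{thm:L},
\[
B^{2n}(r)\subset X_\Omega\subset X_{L(a)}\sem Z^{2n}(R).
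\]
Therefore $r\le c(X_\Omega)\le R$ for every normalized capacity $c$ defined for $X_\Omega$. Letting $R$ decrease to $r$ gives $c(X_\Omega)=r$.
\end{proof}

\end{document}
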